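\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Localization below the fractional moment threshold]{Power-law Localization for Random Operators on $\Z^d$ below the Fractional Moment Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For random operators on $\Z^d$ with hopping $|n|^{-r}$ and a $\rho$-H\"older continuous single-site distribution, localization at large disorder is known for $r>d/\rho$. We prove spectral and dynamical power-law localization for $r>\max\{d,d/(2\rho)\}$, provided the distribution has an $L^q$ density, $q>1$, with respect to a uniformly perfect measure. For Ahlfors regular distributions this is the exact threshold for dynamical localization that is uniform in the disorder.
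\end{abstract}

\maketitle

\section{Introduction}

Two methods are commonly used to prove the localization predicted by Anderson \cite{And58} in arbitrary dimension: the multi-scale analysis of Fr\"ohlich-Spencer \cite{FS83} and the fractional moment method (FMM) of Aizenman-Molchanov \cite{AM93}. For hopping of size $|n|^{-r}$ on $\Z^d$ and potentials with a bounded density, the FMM gives \textit{power-law} localization at large disorder for all $r>d$ \cite{AM93}. For such potentials in one dimension there are also results at every disorder \cite{JM99,JS26a}.

Less is known when the distribution $\mu$ of the potential is only H\"older continuous of order $\rho$. Shi \cite{Shi21} proved by multi-scale analysis that, for $r\geq\max\{100d/\rho+23d,\,331d\}$ and large disorder, the spectrum is pure point and the eigenfunctions are bounded by $|n|^{-r/600}$ for large $|n|$. Jian-Sun \cite{JS22} added dynamical localization for large $r$. The best result we know is due to Jiang-Shi \cite{JS26b}. They prove pure point spectrum for $r>d/\rho$, with any decay exponent below $r-d/\rho$, and they reach $r=d/\rho$ under a logarithmically stronger bound on $\mu$. The value $d/\rho$ is where the number of resonances between the values of the potential stops being summable. It is also where the usual FMM stops, since that method needs an exponent $s$ with $d/r<s<\rho$.

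We show that localization persists below $d/\rho$, down to
\[
r>\max\{d,\ d/(2\rho)\}.
\]
In particular, the whole summable range $r>d$ is covered when $\rho\geq 1/2$, for instance for the middle-third Cantor measure. We need one condition on $\mu$ besides H\"older continuity. It holds for all $L^q$ densities with $q>1$, all Ahlfors regular measures and all non-atomic self-similar measures. We also show that $d/(2\rho)$ is a true threshold. Let $\mu$ be Ahlfors $\rho$-regular and let the disorder $\lambda$ tend to infinity. If $r>d/(2\rho)$, then some moment of the position, maximized over time, tends to zero. If $r\leq d/(2\rho)$, then every such moment tends to infinity.

Here is a heuristic for the factor $2$. The neighbors of a site shift its energy by a random amount of order $\lambda^{-2}$. The shifted energy is therefore distributed like $\mu$ above the scale $\lambda^{-2}$, and is much more regular below it. The number of resonant sites at distance $L$ is $L^d(\lambda^{-1}L^{-r})^\rho$ only until $\lambda^{-1}L^{-r}=\lambda^{-2}$. At that point it equals $\lambda^{d/r-2\rho}$.

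The proof has three ingredients. The first is a Wegner estimate with exponent close to $1$, obtained by averaging over a fixed finite cube. It applies only to solutions that are \textit{peaked} at the center of the cube. The second is a version of the FMM that needs only this restricted estimate, because a solution is subharmonic at the sites where it is not peaked. The third is a passage from Green's functions to eigenfunction correlators that does not use absolute continuity.

Several ideas come from earlier work. Combining unique continuation with a Littlewood-Offord bound is due to Bourgain-Kenig \cite{BK05}, and Bernoulli decompositions are used for this purpose in \cite{AGKW09}. Smoothing of singular disorder by distant sites appears in work of Chulaevsky \cite{Chu16} on long-range potentials and of Imbrie \cite{Imb21} on discrete disorder. Rossi-Shmerkin \cite{RS20} proved that repeated convolutions of uniformly perfect measures have Frostman exponent tending to $1$; Lemma \ref{anti} is a nonlinear variant of this fact. Resampling and averaging over several sites were used in the FMM in \cite{AENSS06,ETV11}. The interpolated eigenfunction correlator goes back to \cite{Aiz94}; see also \cite{AW15}.

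The results are stated in \S2. In \S3 we deduce the Green's functions estimate from the Wegner estimate, which is proved in \S4. Localization is proved in \S5, and the limit $\lambda\to\infty$ is studied in \S6. The appendix contains two elementary lemmas.

\section{Main Results}

\subsection{Random Operators with Power-law Hopping}
For $n\in\Z^d$ write $|n|=\max_i|n_i|$, $\la n\ra=\max\{1,|n|\}$, $\Lambda_L(n)=\{m:|m-n|\leq L\}$ and $\Lambda_L=\Lambda_L(0)$. Let $\T(m,n)=T(m-n)$, where $T$ is real and even, $T(0)=0$, and
\[
|T(n)|\leq |n|^{-r}\quad(n\neq0),\qquad r>d.
\]
We study
\[
H=H_\omega=\lambda^{-1}\T+V_\omega\quad\text{on }\ell^2(\Z^d),\qquad \lambda\geq1,
\]
where the $V(n)=V_\omega(n)$ are i.i.d.\ with distribution $\mu$ supported in $[-M,M]$. Put $M_0=M+\|\T\|+1$. Our condition on the hopping is the following.
\begin{itemize}
\item[(\textbf{T})] If $u$ and $\T u$ are both finitely supported, then $u=0$.
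\end{itemize}
By Lemma \ref{nonrat}, (\textbf{T}) holds whenever $T$ is nonnegative and does not decay exponentially. In particular it holds for the hopping $T(n)=|n|^{-r}$ of \cite{Shi21}.

\subsection{The Single-site Distribution}
\begin{defn}[cf.\ \cite{RS20}]
A probability measure $\m$ on $\R$ is \textit{uniformly perfect} if there are $\tau\in(0,1)$ and $t_0>0$ such that
\begin{align}\label{up}
\m([v-\tau t,v+\tau t])\leq \tfrac12\,\m([v-t,v+t])\quad\text{for all }v\in\R,\ 0<t\leq t_0.
\end{align}
\end{defn}
We use two conditions on $\mu$.
\begin{itemize}
\item[(\textbf{H})] For some $\rho\in(0,1]$, we have $\mu(I)\leq C|I|^\rho$ for all intervals $I$.
\item[(\textbf{U})] $d\mu=h\,d\m$, where $\m$ is uniformly perfect and $h\in L^q(\m)$ for some $q>1$.
\end{itemize}
Condition (\textbf{H}) is the H\"older continuity assumed in \cite{Shi21,JS26b}. Set
\[
\rho_*=\min\{1,2\rho\}.
\]

\begin{rem}
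The following measures satisfy (\textbf{U}).
\begin{itemize}
\item Measures with a Lebesgue density in $L^q$, $q>1$. Here (\textbf{H}) holds with $\rho=1-1/q$, so $\rho_*=1$ when $q\geq2$.
\item \textit{Ahlfors $\rho$-regular} measures, i.e., those with $ct^\rho\leq\mu([v-t,v+t])\leq Ct^\rho$ for $v\in{\rm supp}(\mu)$ and $t\leq1$.
\item Non-atomic self-similar measures, with or without overlaps. To check \eqref{up}, write $\mu$ as an average of similar copies of itself with diameters in $[ct,t/2]$. For small $\tau$, a copy that meets $[v-\tau t,v+\tau t]$ gives it mass at most $1/2$ and is supported in $[v-t,v+t]$.
\end{itemize}
\end{rem}

Constants $C,c>0$ may depend on $d,T,\mu$ and on the exponents that have been fixed. They never depend on $\lambda$, the spectral parameter, the sites or the values of the potential.

\subsection{Green's Functions Estimate}
For $z\notin\R$ let $G(m,n)=G(m,n;z)=\la\delta_m,(H-z)^{-1}\delta_n\ra$. The point of the first result is that $s$ may exceed $\rho$.

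\begin{thm}\label{green}
Assume {\rm(\textbf{T}), (\textbf{H})} and {\rm(\textbf{U})}. Let $0<s<\rho_*$ and $d<\alpha<rs$. There are $\lambda_0,C>0$ such that
\[
\E|G(m,n;z)|^s\leq C\lambda^s\la m-n\ra^{-\alpha}
\]
for all $\lambda\geq\lambda_0$, all $m,n\in\Z^d$ and all $z\notin\R$ with $|z|\leq 2M_0$.
\end{thm}

\subsection{Power-law Localization}
For $p>0$ define
\[
\mathcal M_p(\lambda)=\E\sup_{t\in\R}\sum_{n\in\Z^d}|n|^p\,|\la\delta_n,e^{-itH}\delta_0\ra|^2 .
\]

\begin{thm}\label{main}
Assume {\rm(\textbf{T}), (\textbf{H})} and {\rm(\textbf{U})}. Let $r>d/\rho_*$ and $0<\gamma<r-d/\rho_*$. There is $\lambda_0>0$ such that the following hold for $\lambda\geq\lambda_0$.
\begin{itemize}
\item[(i)] Almost surely $H_\omega$ has pure point spectrum, and every eigenfunction $\psi$ satisfies $\sum_n\la n\ra^\gamma|\psi(n)|<\infty$.
\item[(ii)] $\mathcal M_p(\lambda)<\infty$ for $p=\rho_*\gamma$.
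\item[(iii)] $\mathcal M_{p_0}(\lambda)\leq C\lambda^{-c}$, where $p_0,c,C>0$ do not depend on $\lambda$.
\end{itemize}
\end{thm}

The next result goes in the opposite direction.

\begin{thm}\label{sharp}
Suppose that $|T(n)|\geq c|n|^{-r}$ for $n\ne0$, and that $\mu$ is Ahlfors $\rho$-regular with $\rho<1/2$. If $p>\max\{0,2\rho r-d\}$, then there is $c'>0$ such that $\mathcal M_p(\lambda)\geq\lambda^{c'}$ for all large $\lambda$.
\end{thm}

The two theorems give the following dichotomy.

\begin{cor}
Let $T(n)=|n|^{-r}$ with $r>d$, and let $\mu$ be Ahlfors $\rho$-regular. As $\lambda\to\infty$,
\[
\begin{cases}
\mathcal M_p(\lambda)\to0\ \text{ for some }p>0, & \text{if } r>d/(2\rho),\\
\mathcal M_p(\lambda)\to\infty\ \text{ for every }p>0, & \text{if } r\leq d/(2\rho).
\end{cases}
\]
\end{cor}

\begin{rem}
For $\rho<1$, Theorem \ref{main} improves both the range $r>d/\rho$ and the decay exponent $r-d/\rho$ of \cite{JS26b}. It does not contain the results of \cite{JS26b}, which need neither (\textbf{T}) nor (\textbf{U}), and which allow unbounded potentials and hopping that is not translation invariant. We expect that (\textbf{U}) can be dropped when $T(n)=|n|^{-r}$, but we do not prove this. Theorem \ref{sharp} does not decide the spectral type for $r\leq d/(2\rho)$.
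\end{rem}

\section{Proof of Theorem \ref{green}}

Fix $s$ and $\alpha$ as in Theorem \ref{green}. Condition (\textbf{H}) remains true when $\rho$ is decreased. Replacing $\rho$ by $\min\{\rho,2s/3\}$, we may assume
\begin{align}\label{srho}
\rho<s<2\rho,\qquad s<1.
\end{align}
Let $C_\alpha$ be the constant of Lemma \ref{conv}, and put
\[
\theta=(4C_\alpha)^{-1/s},\qquad k(0)=0,\qquad k(n)=\theta|n|^{-\alpha/s}\quad(n\neq0).
\]
Note that $\sum_nk(n)\leq1$ and $\alpha/s<r$.

\begin{defn}
A function $u:\Z^d\to\C$ is \textit{peaked} at $x$ if
\[
\sum_n k(n-x)|u(n)|<|u(x)|.
\]
\end{defn}

If $u$ is peaked at $x$, then the series defining $\T u$ converges absolutely, and $|u|\leq C_R|u(x)|$ on $\Lambda_R(x)$. The following Wegner estimate is proved in \S4. It holds for every $\lambda\geq1$.

\begin{thm}\label{wegner}
Let $\rho<\sigma<1$. There are $R,N,C$ with the following property. Put $B=\Lambda_R$, fix the potential outside $B$, and let $H_v$ be the operator with potential $v\in[-M,M]^B$ on $B$. Let $|z|\leq2M_0$, $\eta>0$, and let $J$ be an interval. Let $\mathcal Z\subset\{v\in[-M,M]^B:v_0\in J\}$ be a Borel set. Suppose that for each $v\in\mathcal Z$ there is a function $u_v$, peaked at $0$ and with $u_v(0)=1$, such that
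\begin{align}
\label{wa}|((H_v-z)u_v)(n)|&\leq\eta\qquad(n\in B,\ v\in\mathcal Z),\\
\label{wb}\Big|\sum_{n\in B}(v_n-v_n')u_v(n)u_{v'}(n)\Big|&\leq\eta\qquad(v,v'\in\mathcal Z).
\end{align}
Then, with $\ell=\log^N(3\lambda)$,
\begin{align}
\label{w1}\mu^{\otimes B}(\mathcal Z)&\leq C\eta^\rho,\\
\label{w2}\mu^{\otimes B}(\mathcal Z)&\leq C\ell\,\min\{\lambda^{-2\rho},\mu(J)\}\,(\lambda^2\eta)^\sigma.
\end{align}
\end{thm}

We also need a resampled potential. By (\textbf{H}) there is $c_*>0$ such that every interval of length $2c_*$ has $\mu$-measure at most $1/2$. Given $z\notin\R$ and $B=\Lambda_R(x)$, let $V'=V$ outside $B$. On $B$, let the $V'(b)$ be independent of each other and of $V$, with distribution $\mu$ conditioned on $\{v:|v-{\rm Re}\,z|\geq c_*\}$. Write $H'$ and $G'$ for the corresponding operator and Green's function. Then $V|_B$ is independent of $V'$, and
\begin{align}\label{dens}
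\E F(V')\leq 2^{|B|}\,\E F(V)\quad\text{for all measurable }F\geq0.
\end{align}
For $b\in B$ we have $(V'(b)-z)G'(b,y)=\delta_{by}-\lambda^{-1}\sum_nT(b-n)G'(n,y)$. Hence
\begin{align}\label{phi}
\one_{y\in B}+\max_{b\in B}|G'(b,y)|\leq C\one_{y\in B}+C\lambda^{-1}\sum_n\la n-x\ra^{-r}|G'(n,y)|.
\end{align}

\begin{proof}[\bf Proof of Theorem \ref{green}]
Put $\psi=G(\cdot,0)$ and $f(x)=\E|\psi(x)|^s\leq|{\rm Im}\,z|^{-s}$. Fix $\sigma\in(s,1)$ and take $R$ from Theorem \ref{wegner}. Fix $x$, let $B=\Lambda_R(x)$, and let $\Phi$ be the right side of \eqref{phi} with $y=0$.

{\bf Step 1: Peaked sites.} Condition on $V'$. Let $\psi_v$ denote $\psi$ when $V|_B=v$, and let $\psi'=G'(\cdot,0)$. The resolvent identity and the symmetry of $G$ give
\begin{align}\label{res}
\psi_{v'}(0)-\psi_v(0)=\sum_{b\in B}(v_b-v'_b)\psi_v(b)\psi_{v'}(b).
\end{align}
For $t>0$ let $\mathcal Z_t$ be the set of $v$ such that $\psi_v$ is peaked at $x$ and $|\psi_v(x)|>t$. Taking $v'=V'|_B$ in \eqref{res} shows that
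\[
|\psi_v(0)-\psi'(0)|\leq C\Phi|\psi_v(x)|\qquad(v\in\mathcal Z_t).
\]
Put $u_v=\psi_v/\psi_v(x)$. For $v,v'\in\mathcal Z_t$, another use of \eqref{res} gives
\[
\Big|\sum_{b\in B}(v_b-v_b')u_v(b)u_{v'}(b)\Big|\leq C\Phi\,\frac{|\psi_v(x)|+|\psi_{v'}(x)|}{|\psi_v(x)||\psi_{v'}(x)|}\leq\frac{C\Phi}{t}.
\]
Also $|(H_v-z)u_v|\leq\one_{0\in B}/t\leq\Phi/t$ on $B$. So Theorem \ref{wegner}, translated to $x$, applies with $J=\R$ and $\eta=C\Phi/t$. We use \eqref{w1} for $t\leq\lambda^2\Phi$ and \eqref{w2} for larger $t$. Since $\rho<s<\sigma$,
\begin{align*}
\E\big[|\psi(x)|^s\one_{\psi\text{ peaked at }x}\,\big|\,V'\big]
&\leq C\int_0^{\lambda^2\Phi}t^{s-1}\Big(\frac\Phi t\Big)^\rho dt+\frac{C\ell}{\lambda^{2\rho}}\int_{\lambda^2\Phi}^\infty t^{s-1}\Big(\frac{\lambda^2\Phi}t\Big)^\sigma dt\\
&\leq C\ell\lambda^{2s-2\rho}\Phi^s.
\end{align*}
By \eqref{dens}, $\E\Phi^s\leq C\one_{|x|\leq R}+C\lambda^{-s}\sum_n\la n-x\ra^{-rs}f(n)$.

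{\bf Step 2: Completion of the proof.} If $\psi$ is not peaked at $x$, then
\[
|\psi(x)|^s\leq\theta^s\sum_n\la n-x\ra^{-\alpha}|\psi(n)|^s.
\]
Together with Step 1, this gives
\[
f(x)\leq C\ell\lambda^{2s-2\rho}\la x\ra^{-\alpha}+\big(\theta^s+C\ell\lambda^{s-2\rho}\big)\sum_n\la n-x\ra^{-\alpha}f(n).
\]
Since $s<2\rho$, we have $C\ell\lambda^{s-2\rho}\leq\theta^s$ for large $\lambda$. As $2\theta^sC_\alpha=1/2$, Lemma \ref{conv} yields $f(x)\leq C\lambda^s\la x\ra^{-\alpha}$. The theorem follows by translation invariance.
\end{proof}

We record a consequence of Theorem \ref{green}, \eqref{dens} and \eqref{phi}. Let $\lambda\geq\lambda_0$, and resample on $B=\Lambda_R$ with any $R$. Then, with $C$ depending on $R$,
\begin{align}\label{gprime}
\E\sum_{b\in B}|G'(b,x)|^s\leq C\la x\ra^{-\alpha},\qquad \E\sum_{n\in\Z^d}|G'(n,x)|^s\leq C\lambda^s.
\end{align}

\section{Validity of the Wegner Estimate}

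We first show that a peaked function is felt at many nearby sites. This is the only use of (\textbf{T}).

\begin{lem}\label{uc}
For every $N$ there are $R$ and $c_1>0$ with the following property. If $u$ is peaked at $0$ and $u(0)=1$, then $|u(n)|+|\T u(n)|\geq c_1$ for at least $N$ sites $n\in\Lambda_R\setminus\{0\}$.
\end{lem}

\begin{proof}
Otherwise, for each $j$ there is a counterexample $u_j$ with $R=j$ and $c_1=1/j$. Since $|u_j(n)|\leq1/k(n)$ for $n\neq0$, we may assume that $u_j\to u$ pointwise, with $u(0)=1$. For $L\geq2\la n\ra$,
\[
\sum_{|m|>L}|T(n-m)||u_j(m)|\leq CL^{\alpha/s-r}\sum_mk(m)|u_j(m)|\leq CL^{\alpha/s-r}.
\]
Thus $\T u_j\to\T u$ pointwise. It follows that $|u(n)|+|\T u(n)|>0$ for fewer than $N$ sites $n\neq0$. This contradicts (\textbf{T}).
\end{proof}

Next, a uniformly perfect measure has a Bernoulli component at every small scale.

\begin{lem}\label{bern}
Let $\m$ be uniformly perfect. There are $A\geq1$ and $c_0,\delta_0\in(0,1)$ such that, for each $\delta\in(0,\delta_0]$, $\m$ is the law of a random variable
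\[
v=X+\chi\zeta D.
\]
Here $\chi\in\{0,1\}$, $\delta\leq D\leq A\delta$, $\zeta$ is a fair sign independent of $(X,\chi,D)$, and $\PP(\chi=1\mid v)\geq c_0$ almost surely.
\end{lem}

\begin{proof}
Let $A=\lceil3/\tau\rceil$, $J_i=[i\delta,(i+1)\delta)$ and $m_i=\m(J_i)$. Consider only indices with $m_i>0$, and let $\m_i$ be the normalized restriction of $\m$ to $J_i$. Apply \eqref{up} at the midpoint of $J_i$ with $\tau t=5\delta/2$. It gives an index $i'$ with $3\leq|i-i'|\leq A$ and $m_{i'}\geq m_i/(2A)$. Each index equals $i'$ for at most $2A$ values of $i$. So, with $c_0=(1+4A^2)^{-1}$,
\[
\m'=c_0\sum_im_i(\m_i+\m_{i'})\qquad\text{satisfies}\qquad c_0\m\leq\m'\leq\m.
\]
With probability $2c_0m_i$, set $\chi=1$, draw $Y$ from $\m_i$ and $Y'$ from $\m_{i'}$, and put $X=(Y+Y')/2$ and $D=|Y-Y'|/2$. With the remaining probability $1-2c_0$, set $\chi=0$ and $D=\delta$, and draw $X$ from $(\m-\m')/(1-2c_0)$. Then $v$ has law $\m$, and $\PP(\chi=1\mid v)=d\m'/d\m\geq c_0$.
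\end{proof}

For a finite measure $\pi$ on $\R$, write $S_\pi(t)=\sup_y\pi([y,y+t])$.

\begin{lem}\label{anti}
Assume {\rm(\textbf{U})} and let $0<\sigma<1$. There are $N$, $\kappa_0\in(0,1/2]$ and $C$ with the following property. Let $b>0$, and let $b_0,\dots,b_N$ be real numbers with $|b_0|\geq1$ and $|b_j|\geq b$ for $j\geq1$. Suppose that $F:\R^{N+1}\to\R$ satisfies
\[
\Big|F(v)-F(v')-\sum_{j=0}^Nb_j(v_j-v_j')\Big|\leq\kappa_0\sum_{j=0}^N|b_j||v_j-v_j'|
\]
for all $v,v'$. Then, for every finite measure $\pi$ and all $0<\eta\leq b$,
\[
(\pi\otimes\mu^{\otimes N})\{|F|\leq\eta\}\leq C\,S_\pi(b)\,(\eta/b)^\sigma .
\]
\end{lem}

\begin{proof}
We may assume that $\pi$ is a probability measure. If $v_1,\dots,v_N$ are fixed, the set $\{v_0:|F-y|\leq t\}$ has diameter at most $4t$. Hence
\begin{align}\label{slice}
\pi\{v_0:|F-y|\leq t\}\leq4S_\pi(t).
\end{align}

{\bf Step 1: The case $\mu=\m$.} Put $P(t)=\sup_y\PP(|F-y|\leq t)$. Then $P(Lt)\leq2LP(t)$ for $L\geq1$. Let $\kappa_0=1/(2NA)$, where $N$ is large and will be chosen below. Until then, constants do not depend on $N$.

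Let $t\leq\delta_0b$. Represent $v_1,\dots,v_N$ independently by Lemma \ref{bern}, using $\delta=t/|b_j|$ for $v_j$. Let $\mathcal A$ be the event $\sum_j\chi_j\geq c_0N/2$. For large $N$, Chebyshev's inequality gives $\PP(\mathcal A\mid v)\geq1/2$. Therefore
\[
\PP(|F-y|\leq t)\leq2\,\PP(\mathcal A\cap\{|F-y|\leq t\}).
\]
Put $F^0=F(v_0,X_1,\dots,X_N)$ and $W=\sum_{j\geq1}\chi_jb_jD_j\zeta_j$. We have $t\leq|b_jD_j|\leq At$, and so $|F-F^0-W|\leq t$ and $|W|\leq NAt$.

Condition on everything except the signs $\zeta_j$. The Littlewood-Offord inequality of Erd\H{o}s \cite{Erd45} states that a sum of $n$ independent fair signs, with coefficients of modulus at least $t$, lies in a given open interval of length $2t$ with probability at most $n^{-1/2}$. Thus on $\mathcal A$, the conditional probability of $|F-y|\leq t$ is at most $CN^{-1/2}$. Let $L=A\sqrt{2N\log N}+2$. By Hoeffding's inequality, $|W|>(L-2)t$ has conditional probability at most $2/N$. Hence
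\[
\PP(|F-y|\leq t)\leq\frac{C}{\sqrt N}\,\PP(|F^0-y|\leq Lt)+\frac CN\,\PP(|F^0-y|\leq(NA+2)t).
\]
The event $|F-F^0|\leq Lt$ has conditional probability at least $1/2$. So for every $t'>0$ we have $\PP(|F^0-y|\leq t')\leq2P(t'+Lt)$. With $K=2L$ we obtain
\[
P(t)\leq\frac C{\sqrt N}P(Kt)+\frac CNP\big((NA+2+L)t\big)\leq\frac{C'}{\sqrt N}P(Kt).
\]
Since $K\leq C\sqrt{N\log N}$ and $\sigma<1$, we can fix $N$ so that $C'N^{-1/2}\leq K^{-\sigma}$. Start from $t=\eta$ and iterate until $t>\delta_0b$. This gives $P(\eta)\leq C(\eta/b)^\sigma P(Kb)$, and $P(Kb)\leq CS_\pi(b)$ by \eqref{slice}.

{\bf Step 2: The case $d\mu=h\,d\m$.} We may assume $q<\infty$. Let $\epsilon=(1-\sigma)/2$, and let $N_0,\kappa_0$ be given by Step 1 for the exponent $\sigma+\epsilon$. Take $N=gN_0$, where the integer $g$ satisfies $g\epsilon(q-1)\geq N_0$. Divide $v_1,\dots,v_N$ into $g$ groups of size $N_0$, and put $h_0=(b/\eta)^{\epsilon/N_0}$.

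Consider first the event that $|F|\leq\eta$ and $h(v_j)\leq h_0$ for all $j$ in a given group. Fixing the other groups and applying Step 1, we bound its probability by
\[
Ch_0^{N_0}S_\pi(b)(\eta/b)^{\sigma+\epsilon}=CS_\pi(b)(\eta/b)^\sigma.
\]
It remains to consider the case where every group contains some $j$ with $h(v_j)>h_0$. Since $\mu\{h>h_0\}\leq Ch_0^{1-q}$, this has probability at most $Ch_0^{g(1-q)}\leq C\eta/b$. By \eqref{slice}, requiring $|F|\leq\eta$ as well contributes a further factor $4S_\pi(b)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{wegner}]
Take $N,\kappa_0$ from Lemma \ref{anti}, and then $R,c_1$ from Lemma \ref{uc}. If $v,v'\in\mathcal Z$ differ only at $0$, then \eqref{wb} says that $|v_0-v_0'|\leq\eta$. This proves \eqref{w1}. When $\eta\geq c\lambda^{-2}$, \eqref{w2} follows from \eqref{w1} and the trivial bound $\mu^{\otimes B}(\mathcal Z)\leq\mu(J)$. So let $\eta<c\lambda^{-2}$ with $c$ small.

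By \eqref{wa}, $|\T u_v(n)|\leq3M_0\lambda|u_v(n)|+\lambda\eta$ for $n\in B$. Hence, by Lemma \ref{uc}, for each $v\in\mathcal Z$ there is a set $Y\subset B\setminus\{0\}$ of $N$ sites with
\[
c_2\lambda^{-1}\leq|u_v(n)|\leq C\qquad(n\in Y).
\]
Put $\kappa_1=\kappa_0/(3N+6)$. The annulus $\{c_2\lambda^{-1}\leq|\xi|\leq C\}$ can be covered by $C\log(3\lambda)$ discs of the form $\{\xi':|\xi'-\xi|\leq\kappa_1|\xi|\}$ with centers $\xi$ in the annulus. So $\mathcal Z$ is a union of at most $C\ell$ sets $\mathcal Z'$, each having a fixed $Y$ and fixed numbers $\xi_n$ such that
\[
|u_v(n)-\xi_n|\leq\kappa_1|\xi_n|\qquad(v\in\mathcal Z',\ n\in Y).
\]

Fix a nonempty $\mathcal Z'$, and put $Y_0=Y\cup\{0\}$ and $\xi_0=1$. Choose $\varphi\in\R$ so that $|\cos(\varphi+2\arg\xi_n)|\geq1/(N+2)$ for all $n\in Y_0$. This is possible because each $n$ excludes at most a fraction $1/(N+2)$ of the angles. Let $b_n=(N+2){\rm Re}(e^{i\varphi}\xi_n^2)$, so that $|b_n|\geq|\xi_n|^2$. For $v,v'\in\mathcal Z'$ and $n\in Y_0$ we have $|u_v(n)u_{v'}(n)-\xi_n^2|\leq3\kappa_1|b_n|$. Thus \eqref{wb} gives
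\begin{align}\label{flat}
\Big|\sum_{n\in Y_0}b_n(v_n-v_n')\Big|\leq(N+2)\eta+\|v-v'\|\qquad(v,v'\in\mathcal Z'),
\end{align}
where $\|v\|=\kappa_0\sum_{n\in Y_0}|b_n||v_n|+C\sum_{n\in B\setminus Y_0}|v_n|$. Define on $\R^B$
\[
F(v)=\inf_{v'\in\mathcal Z'}\Big(\sum_{n\in Y_0}b_n(v_n-v_n')+\|v-v'\|\Big).
\]
The function $F(v)-\sum_{n\in Y_0}b_nv_n$ is $1$-Lipschitz for $\|\cdot\|$. By \eqref{flat}, $\mathcal Z'$ lies in the closed set $\{|F|\leq(N+2)\eta\}$. Fix the coordinates outside $Y_0$ and apply Lemma \ref{anti} with $b=c_2^2\lambda^{-2}$ and $\pi=\mu|_J$. Since $S_\pi(b)\leq C\min\{\lambda^{-2\rho},\mu(J)\}$, summing over the sets $\mathcal Z'$ proves \eqref{w2}.
\end{proof}

\section{Proof of Theorem \ref{main} (i) and (ii)}

Let $p=\rho_*\gamma$, so that $d+p<r\rho_*$. Choose $s<\rho_*$ and $\alpha$ with $d+p<\alpha<rs$. We keep the conventions of \S3, including \eqref{srho}, and take $\lambda\geq\lambda_0$ as in Theorem \ref{green}.

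Let $\nu_n$ be the spectral measure of $H$ at $\delta_n$, and let $\nu=\sum_n2^{-|n|}\nu_n$. The spectral theorem represents $H$ as multiplication by $E$ on a direct integral $\int^\oplus\mathcal H_E\,d\nu(E)$. Let $e_n(E)$ be the image of $\delta_n$, and put
\[
a_n(E)=\|e_n(E)\|=(d\nu_n/d\nu)^{1/2}(E).
\]
Computing these derivatives along dyadic intervals makes them jointly measurable in $(\omega,E)$. Define
\[
Q(x)=\E\int a_0^{2-s}a_x^s\,d\nu,\qquad \mathcal P=\{E:\ n\mapsto a_n(E)\text{ is peaked at }0\}.
\]
H\"older's inequality gives $Q\leq1$. The integral does not change if $\nu$ is replaced by an equivalent measure, so $\E\int a_n^{2-s}a_x^s\,d\nu=Q(x-n)$.

\begin{lem}\label{specw}
Let $\sigma,B,\ell$ be as in Theorem \ref{wegner}. Let $I$ be an interval of length $\eta$ with center $E_I\in[-M_0,M_0]$, and let $J$ be any interval. Then
\[
\E\big[\nu_0(I\cap\mathcal P)\one_{V(0)\in J}\,\big|\,V|_{\Z^d\setminus B}\big]\leq C\ell\,\mu(J)(\lambda^2\eta)^\sigma .
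\]
\end{lem}

\begin{proof}
Fix the potential outside $B$. Put $S=I\cap\mathcal P$ and $m_v=\nu_0(S)$; both depend on $v=V|_B$. For $0<t\leq1$ let $\mathcal Z_t=\{v:m_v>t,\ v_0\in J\}$. For $v\in\mathcal Z_t$ put $u_v=m_v^{-1}\one_S(H_v)\delta_0$. This function is real, and
\[
u_v(0)=1,\qquad |u_v(n)|\leq m_v^{-1}\int_Sa_na_0\,d\nu .
\]
Since $S\subset\mathcal P$, it is peaked at $0$. For the same reason,
\[
|((H_v-E_I)u_v)(n)|\leq\eta\, m_v^{-1}\int_Sa_na_0\,d\nu\leq C\eta\qquad(n\in B).
\]
Moreover $\|u_v\|\leq t^{-1/2}$ and $\|(H_v-E_I)u_v\|\leq\frac12\eta t^{-1/2}$. Hence, for $v,v'\in\mathcal Z_t$,
\[
\Big|\sum_{n\in B}(v_n-v'_n)u_v(n)u_{v'}(n)\Big|=\big|\la(H_v-E_I)u_v,u_{v'}\ra-\la u_v,(H_{v'}-E_I)u_{v'}\ra\big|\leq\frac\eta t .
\]
So \eqref{w2} gives $\mu^{\otimes B}(\mathcal Z_t)\leq C\ell\mu(J)(\lambda^2\eta/t)^\sigma$. Now integrate over $t\in(0,1)$.
\end{proof}

Put $\mathcal R_\beta=\{E:|E-V(0)|\leq\beta\}$. In this section we only use $\beta=2M_0$, for which $\mathcal R_\beta$ contains the spectrum. Small $\beta$ will be needed in \S6.

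\begin{lem}\label{corr}
For every $\kappa>0$ there is $C$ such that, for $\lambda^{-2}\leq\beta\leq2M_0$ and $x\in\Z^d$,
\[
\E\int_{\mathcal P\cap\mathcal R_\beta}a_0^{2-s}a_x^s\,d\nu\leq C\beta\lambda^{2+\kappa}\la x\ra^{-\alpha+\kappa}.
\]
\end{lem}

\begin{proof}
Let $\sigma\in(\max\{\rho,1-s/4\},1)$, and let $B$ be the corresponding cube. Note that $k$ and $\lambda_0$ do not depend on this choice. Put
\[
\eta=(\lambda^{-2}\la x\ra^{-\alpha})^{4/s}\leq\beta .
\]
Cover $[1-M_0,M_0-1]$, which contains the spectrum, by at most $C/\eta$ disjoint intervals $I$ of length $\eta$ with centers $E_I\in[-M_0,M_0]$. If $I$ meets $\mathcal R_\beta$, then $V(0)\in J_I=[E_I-2\beta,E_I+2\beta]$. Put $m_I=\nu_0(I\cap\mathcal P)\one_{V(0)\in J_I}$.

Fix $I$, let $z=E_I+i\eta$, and resample the potential on $B$ as in \S3. Then
\[
\delta_x=(H-z)G'\delta_x+(V'-V)G'\delta_x .
\]
In the spectral representation of $H$, this implies that for $\nu$-a.e.\ $E\in I$,
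\[
a_x\leq2\eta\sum_n|G'(n,x)|a_n+2M\sum_{b\in B}|G'(b,x)|a_b .
\]
On $\mathcal P$ we have $a_b\leq Ca_0$ for $b\in B$. By H\"older's inequality, $\int_Sa_0^{2-s}a_n^s\,d\nu\leq\nu_0(S)^{1-s/2}$ for all Borel sets $S$ and all $n$. Therefore
\[
\int_{I\cap\mathcal P\cap\mathcal R_\beta}a_0^{2-s}a_x^s\,d\nu\leq C\eta^sm_I^{1-s/2}\sum_n|G'(n,x)|^s+Cm_I\sum_{b\in B}|G'(b,x)|^s .
\]
Since $V|_B$ is independent of $V'$, Lemma \ref{specw} gives
\[
\E[m_I\mid V']\leq C\ell\mu(J_I)(\lambda^2\eta)^\sigma\leq C\lambda^2\eta^\sigma .
\]
Take expectations, using Jensen's inequality and \eqref{gprime}, and sum over $I$. The first terms contribute at most
\[
C\eta^{s-1}(\lambda^2\eta^\sigma)^{1-s/2}\lambda^s\leq C\lambda^2\eta^{s/4}=C\la x\ra^{-\alpha}.
\]
Since $\sum_I\mu(J_I)\leq5\beta/\eta$, the second terms contribute at most $C\ell\beta\lambda^2\eta^{\sigma-1}\la x\ra^{-\alpha}$. The lemma follows by taking $\sigma$ close to $1$.
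\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} (i) and (ii)]
Choose $\alpha'\in(d+p,\alpha)$ so close to $\alpha$ that $\alpha-\alpha'\leq1$ and $C_{\alpha'}\leq2C_\alpha$. Then $k(n)\leq\theta\la n\ra^{-\alpha'}$ and $\theta C_{\alpha'}\leq1/2$. For $E\notin\mathcal P$ we have $a_0\leq\sum_nk(n)a_n$. Since $2-s>1$ and $\sum_n k(n)\leq1$, it follows that $a_0^{2-s}\leq\sum_nk(n)a_n^{2-s}$ for such $E$. By Lemma \ref{corr} with $\beta=2M_0$ and $\kappa=\alpha-\alpha'$,
\[
Q(x)\leq C\lambda^3\la x\ra^{-\alpha'}+\sum_nk(n)Q(x-n).
\]
Lemma \ref{conv} now gives
\begin{align}\label{Q}
Q(x)\leq C\lambda^3\la x\ra^{-\alpha'} .
\end{align}

(i) By \eqref{Q}, almost surely $\int a_n^{2-s}\sum_x\la x\ra^pa_x^s\,d\nu<\infty$ for every $n$. For $\nu$-a.e.\ $E$, some $a_n(E)$ is positive. So almost surely, for $\nu$-a.e.\ $E$,
\begin{align}\label{dec}
\sum_x\la x\ra^\gamma a_x(E)\leq\Big(\sum_x\la x\ra^pa_x(E)^s\Big)^{1/s}<\infty,
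\end{align}
where we used $\gamma s\leq p$. The sets $S_L=\{E:\sum_xa_x(E)^2\leq L\}$ thus exhaust $\R$ up to a $\nu$-null set. Moreover ${\rm tr}\,\one_{S_L}(H)\leq L\nu(\R)<\infty$. Hence $\ell^2(\Z^d)$ is spanned by finite dimensional invariant subspaces, and the spectrum is pure point. An eigenvalue $E$ is an atom of $\nu$, so \eqref{dec} holds at $E$. Every normalized eigenfunction for $E$ satisfies
\[
|\psi(x)|\leq\|\one_{\{E\}}(H)\delta_x\|=a_x(E)\,\nu(\{E\})^{1/2}.
\]
This proves (i).

(ii) For $L\geq1$ define, on the set where $a_0>0$,
\[
\Xi_L=\sum_{|x|\geq L}(a_x/a_0)^s,\qquad\text{and put}\qquad \Theta_L=\int\min\{1,\Xi_L\}\,d\nu_0\leq1 .
\]
Let $S=\{a_0>0,\ \Xi_L\leq1\}$. Then $\|(1-\one_S(H))\delta_0\|^2\leq\Theta_L$. On $S$ we have $a_x/a_0\leq(a_x/a_0)^s$ for $|x|\geq L$, so
\[
\sum_{|x|\geq L}|\la\delta_x,e^{-itH}\one_S(H)\delta_0\ra|\leq\int_S\sum_{|x|\geq L}\frac{a_x}{a_0}\,d\nu_0\leq\Theta_L .
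\]
Therefore $\sum_{|x|\geq L}|\la\delta_x,e^{-itH}\delta_0\ra|^2\leq4\Theta_L$ for all $t$. For every $p'>0$ this gives
\begin{align}\label{mom}
\mathcal M_{p'}(\lambda)\leq C\sum_{j\geq0}2^{jp'}\,\E\Theta_{2^j},\qquad\text{while}\qquad \E\Theta_L\leq C\lambda^3L^{d-\alpha'}
\end{align}
by \eqref{Q}. Since $p<\alpha'-d$, (ii) follows.
\end{proof}

\section{The Large Disorder Limit}

For $\Lambda\subset\Z^d$, let $G_\Lambda$ be the Green's function of the restriction of $H$ to $\Lambda$. For $m,n\notin\Lambda$ define the self-energy
\[
\Sigma_\Lambda(m,n)=\lambda^{-2}\sum_{x,y\in\Lambda}T(m-x)G_\Lambda(x,y;z)T(y-n).
\]
It depends only on $V|_\Lambda$. For $\eta,t>0$ put $K_t(\eta)=\sup_{{\rm Im}\,w\geq\eta}\int|v-w|^{-t}d\mu(v)$. By (\textbf{H}),
\begin{align}\label{K}
K_t(\eta)\leq C\quad(t<\rho),\qquad K_t(\eta)\leq C\eta^{\rho-t}\quad(t>\rho).
\end{align}
The next lemma is the standard argument of \cite{AM93}, applied away from the real axis.

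\begin{lem}\label{self}
Assume {\rm(\textbf{H})} and let $\max\{\rho,d/r\}<s<1$. There are $\vartheta_0,C>0$ such that, if ${\rm Im}\,z=\eta>0$ and $\vartheta:=\lambda^{-s}\eta^{\rho-s}\leq\vartheta_0$, then for all $\Lambda$ and $m,n\notin\Lambda$,
\[
\E|\Sigma_\Lambda(m,n)|^s\leq C\vartheta\lambda^{-s}\la m-n\ra^{-rs},\qquad \E|\Sigma_\Lambda(n,n)|^{s/2}\leq C\lambda^{-s}K_{s/2}(\eta).
\]
\end{lem}

\begin{proof}
We have $G_\Lambda(x,x)=(V(x)-w)^{-1}$, where $w$ is independent of $V(x)$ and ${\rm Im}\,w\geq\eta$. For $y\neq x$,
\begin{align}\label{depl}
G_\Lambda(x,y)=-\lambda^{-1}G_\Lambda(x,x)\sum_{x'\in\Lambda\setminus\{x\}}T(x-x')G_{\Lambda\setminus\{x\}}(x',y).
\end{align}
Let $g(n)\leq\eta^{-s}$ be the supremum of $\E|G_\Lambda(x,y)|^s$ over all $\Lambda$ and all $x,y\in\Lambda$ with $x-y=n$. Averaging first over $V(x)$ and using \eqref{K}, we get
\[
g(n)\leq C\eta^{\rho-s}\one_{n=0}+C\vartheta\sum_{n'}\la n-n'\ra^{-rs}g(n').
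\]
For small $\vartheta_0$, Lemma \ref{conv} gives $g(n)\leq C\eta^{\rho-s}\la n\ra^{-rs}$. The first bound follows from this and \eqref{ww}.

By \eqref{depl}, $\sum_y|G_\Lambda(x,y)|\leq|G_\Lambda(x,x)|X_x$, where $X_x$ is independent of $V(x)$ and $\E X_x^s\leq1+C\vartheta$. The symmetry of $G_\Lambda$ and the inequality $2|ab|\leq a^2+b^2$ give
\[
|\Sigma_\Lambda(n,n)|\leq\lambda^{-2}\sum_{x\in\Lambda}T(n-x)^2|G_\Lambda(x,x)|X_x .
\]
Raise this to the power $s/2$ and use $\sum_x|T(x)|^s<\infty$ to get the second bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} (iii)]
We keep the notation of \S5. It suffices to show that $\E\Theta_1\leq C\lambda^{-c}$. Indeed, $\Theta_L\leq\Theta_1$, so interpolation with the second bound in \eqref{mom} then gives $\E\Theta_L\leq C\lambda^{-c/2}L^{-c'}$ for some $c'>0$. We can then take $p_0=c'/2$.

Let $\kappa\in(0,1)$ be small, $\beta=\lambda^{-2+\kappa}$ and $\mathcal R=\mathcal R_\beta$. Take $z=V(0)+i\beta$ and $\Sigma=\Sigma_{\Z^d\setminus\{0\}}(0,0)$. Then $G(0,0;z)=(-i\beta-\Sigma)^{-1}$ and $|G(0,0;z)|\leq1/\beta$, so $|\beta G(0,0;z)-i|\leq|\Sigma|/\beta$. It follows that
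\[
\nu_0(\R\setminus\mathcal R)\leq2\big(1-\beta\,{\rm Im}\,G(0,0;z)\big)\leq2(|\Sigma|/\beta)^{s/2}.
\]
By \eqref{srho}, $\lambda^{-s}\beta^{\rho-s}\leq\lambda^{s-2\rho}\leq\vartheta_0$ for large $\lambda$, and $s/2<\rho$. Applying Lemma \ref{self} conditionally on $V(0)$, we obtain
\begin{align}\label{u1}
\E\,\nu_0(\R\setminus\mathcal R)\leq C\lambda^{-s}\beta^{-s/2}=C\lambda^{-\kappa s/2}.
\end{align}

Let $n\neq0$. If $|V(n)-V(0)|\geq2\lambda^{-1/2}$, then $\nu_n(\mathcal R)\leq\lambda\|(H-V(n))\delta_n\|^2\leq C/\lambda$. So (\textbf{H}) gives $\E\,\nu_n(\mathcal R)\leq C\lambda^{-\rho/2}$. By H\"older's inequality,
\begin{align}
\label{u2}\E\,\nu_0(\mathcal R\setminus\mathcal P)&\leq\sum_nk(n)\,\E\int_{\mathcal R}a_0a_n\,d\nu\leq C\lambda^{-\rho/4},\\
\label{u3}\E\int_{\mathcal R}a_0^{2-s}a_x^s\,d\nu&\leq C\lambda^{-\rho s/4}\qquad(x\neq0).
\end{align}
On $\mathcal R\cap\mathcal P$ we estimate $\Xi_1$ term by term, using \eqref{u3} for $0<|x|\leq L$ and Lemma \ref{corr} for $|x|>L$. Together with \eqref{u1} and \eqref{u2}, this gives
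\[
\E\Theta_1\leq C\big(\lambda^{-\kappa s/2}+\lambda^{-\rho/4}+L^d\lambda^{-\rho s/4}+\lambda^{2\kappa}L^{d-\alpha+\kappa}\big).
\]
Take $L=\lambda^{\rho s/(8d)}$. If $\kappa$ is small enough, every term is a negative power of $\lambda$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
Here $\rho$ is the Ahlfors exponent of $\mu$. Choose $s$ with
\[
\max\{2\rho,d/r\}<s<\min\{1,(d+p)/r\}.
\]
Let $\vartheta\leq\vartheta_0$ be a small constant, to be fixed below. Define $\eta$ and $L$ by
\[
\lambda^{-s}\eta^{\rho-s}=\vartheta,\qquad \lambda^{-1}L^{-r}=\eta .
\]
Then $L^{rs}\eta^\rho=\vartheta$, and both $1/\eta$ and $L$ are constant multiples of positive powers of $\lambda$.

Let $L\leq|y|\leq2L$, $z=E+i\eta$ and $\Sigma=\Sigma_{\Z^d\setminus\{0,y\}}$. We have $c_3\eta\leq\lambda^{-1}|T(y)|\leq\eta$, where $c_3>0$ does not depend on $\vartheta$. Since $s/2>\rho$, Lemma \ref{self} and \eqref{K} give
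\[
\E|\Sigma(0,y)|^s\leq C\vartheta\eta^s,\qquad \E|\Sigma(0,0)|^{s/2}+\E|\Sigma(y,y)|^{s/2}\leq C\vartheta\eta^{s/2}.
\]
Fix $\vartheta$ so small that, with probability at least $1/2$, these three entries of $\Sigma$ have modulus at most $c_3\eta/2$. This event is independent of $V(0)$ and $V(y)$.

By the Schur complement formula, the restriction of $G$ to $\{0,y\}$ is the inverse of
\[
\begin{pmatrix}V(0)-z-\Sigma(0,0)&\lambda^{-1}T(y)-\Sigma(0,y)\\ \lambda^{-1}T(y)-\Sigma(0,y)&V(y)-z-\Sigma(y,y)\end{pmatrix}.
\]
Suppose that the above event occurs and that $V(0),V(y)\in[E-\eta,E+\eta]$. Then all entries of this matrix are $O(\eta)$, and the off-diagonal ones have modulus at least $c_3\eta/2$. So $|G(y,0;z)|\geq c/\eta$. Hence
\[
\E|G(y,0;E+i\eta)|^2\geq c\,\eta^{-2}\mu([E-\eta,E+\eta])^2 .
\]
By Ahlfors regularity,
\[
\int_\R\mu([E-\eta,E+\eta])^2dE\geq\eta\,(\mu\otimes\mu)\{|v-v'|\leq\eta\}\geq c\,\eta^{1+\rho}.
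\]
Plancherel's theorem now gives
\[
2\eta\int_0^\infty e^{-2\eta t}\,\E|\la\delta_y,e^{-itH}\delta_0\ra|^2dt=\frac\eta\pi\int_\R\E|G(y,0;E+i\eta)|^2dE\geq c\,\eta^\rho .
\]
Multiplying by $|y|^p$ and summing over $L\leq|y|\leq2L$, we get
\[
\mathcal M_p(\lambda)\geq cL^{p+d}\eta^\rho=c\,\vartheta L^{p+d-rs}.
\]
Since $p+d-rs>0$, the proof is complete.
\end{proof}

\appendix
\section{}

\begin{lem}\label{conv}
Let $\alpha>d$, $w(n)=\la n\ra^{-\alpha}$ and $C_\alpha=2^{\alpha+1}\sum_nw(n)$. Then
\begin{align}\label{ww}
w*w\leq C_\alpha w .
\end{align}
If $f\geq0$ is bounded and $f\leq Aw+\vartheta\,w*f$ with $\vartheta C_\alpha\leq1/2$, then $f\leq2Aw$.
\end{lem}

\begin{proof}
For all $m$ and $n$, either $\la m\ra\geq\la n\ra/2$ or $\la n-m\ra\geq\la n\ra/2$. This gives \eqref{ww}. Iterating the inequality for $f$ gives $f\leq2Aw+2^{-j}\|f\|_\infty$ for every $j$.
\end{proof}

\begin{lem}\label{nonrat}
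If $T\geq0$ and {\rm(\textbf{T})} fails, then $T(n)\leq Ce^{-c|n|}$ for some $C,c>0$.
\end{lem}

\begin{proof}
Suppose that $u\neq0$ and $\T u$ are finitely supported. Then the continuous symbol $\widehat T$ satisfies $\widehat T\,\widehat u=\widehat{\T u}$, where $\widehat u$ and $\widehat{\T u}$ are trigonometric polynomials. Choose linearly independent $w_1,\dots,w_d\in\Z^d$ such that each map $n\mapsto n\cdot w_i$ is injective on the support of $u$. Then $t\mapsto\widehat u(tw_i)$ does not vanish identically. So $\widehat T(tw_i)$ is a rational function of $e^{it}$, and it has no poles on the unit circle because it is bounded. Its Fourier coefficients $\sum_{n\cdot w_i=j}T(n)$ therefore decay exponentially in $|j|$. Since $T\geq0$, we get $T(n)\leq Ce^{-c|n\cdot w_i|}$ for every $i$, and the claim follows.
\end{proof}

\end{document}
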